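\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\lda}{\lambda}
\newcommand{\ul}{{\boldsymbol\lambda}}
\newcommand{\eps}{\epsilon}
\newcommand{\npa}{\medskip\noindent}

\title{A short proof of Evseev's refinement of the\\ Alperin--McKay conjecture for symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evseev proved that every block of a symmetric group has an Alperin--McKay bijection which, up to signs, agrees with restriction modulo certain induced characters. We give a short proof that uses only ordinary characters. We show that the induced characters in question span exactly the virtual characters vanishing on an explicit set of conjugacy classes. The theorem then becomes a statement about character values, which follows from the Murnaghan--Nakayama rule.
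\end{abstract}

\section{Introduction}

\subsection{Evseev's theorem}\label{sub:11}

Fix a prime $p$. Let $b$ be a $p$-block of a finite group $G$ with defect group $P$, put $H=N_G(P)$, and let $c$ be the Brauer correspondent of $b$ in $H$. According to the Alperin--McKay conjecture, the sets $\Irr_0(G,b)$ and $\Irr_0(H,c)$ of irreducible characters of height zero have the same size. For symmetric groups this is due to Olsson~\cite{Olsson}, and the sharper version of Isaacs and Navarro~\cite{IN} is due to Fong~\cite{Fong}. Evseev~\cite{E1} introduced a still stronger property, (IRC-Bl), which ties the bijection to restriction of characters. Although it can fail in general, he showed in~\cite{E2} that it always holds for symmetric groups. Our purpose is to give a short proof of this result.

The statement needs some notation. The ring of virtual characters of a finite group $X$ is denoted by $\cC(X)$. Let $\cS$ be the set of those subgroups of $P$ that also lie in a $G$-conjugate of $P$ different from $P$. For $P\le X\le G$, let $\cI(X,P,\cS)$ be the additive group generated by all $\Ind_L^X\alpha$, where $L\le X$, $\alpha\in\cC(L)$, and $L\cap P$ is both a Sylow $p$-subgroup of $L$ and a member of $\cS$. Let $\Proj_P$ be the projection of $\cC(H)$ onto the span of the irreducible characters in blocks with a defect group inside $P$. A bijection is \emph{signed} if it commutes with multiplication by $-1$.

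\begin{thm}[Evseev {\cite[Theorem 1.3]{E2}}]\label{thm:irc}
Every $p$-block $b$ of a symmetric group $G$ satisfies (IRC-Bl) with respect to $H=N_G(P)$. That is, there is a signed bijection $F\colon\pm\Irr_0(G,b)\to\pm\Irr_0(H,c)$ with
\[
F(\chi)\equiv\Proj_P\Res^G_H\chi \mod \cI(H,P,\cS)\qquad\text{for all }\chi\in\pm\Irr_0(G,b).
\]
\end{thm}

\subsection{Two statements about character values}\label{sub:12}

From now on $G=S_{n+e}$, where $n\ge0$ is a multiple of $p$, and $b$ is the block labelled by a $p$-core $\rho$ of size $e$. We take $P$ to be a Sylow $p$-subgroup of $S_n$ and put $N=N_{S_n}(P)$, so that $H=N\times S_e$. For $g\in S_n$ and $k\ge 0$, let $m_k(g)$ be the number of cycles of length $p^k$ in the $p$-part $g_p\in S_n$.

\begin{defi}\label{def:special}
An element $g\in S_n$ is \emph{special} if $m_k(g)<p$ for all $k\ge1$ and one of the following holds:
\begin{enumerate}[(A)]
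\item $m_0(g)=0$;
\item $e=0$, $p\le3$, $m_0(g)=p$ and $m_1(g)\le1$.
\end{enumerate}
\end{defi}

Thus the numbers $m_k(g)$ for $k\ge1$ are the $p$-adic digits of $n$ in type~(A) and of $n-p$ in type~(B). Theorem~\ref{thm:irc} follows quickly from the next two results. As usual, $\Irr_{p'}$ denotes the set of irreducible characters of degree prime to $p$.

\begin{thm}\label{thm:val}
There is a signed bijection $f\colon\pm\Irr_0(G,b)\to\pm\Irr_{p'}(N)$ such that
\begin{equation}\label{eq:val}
\chi(gh)=f(\chi)(g)\,\chi^\rho(h)
\end{equation}
for all $\chi\in\pm\Irr_0(G,b)$, all special $g\in N$ and all $h\in S_e$.
\end{thm}

\begin{thm}\label{thm:van}
A virtual character of $N$ lies in $\cI(N,P,\cS)$ if and only if it vanishes on all special elements of $N$.
\end{thm}

\subsection{Earlier work and outline of the paper}

The proof in~\cite{E2} descends from $G$ to $H$ in four steps, through three intermediate wreath products. The first step uses isometries of Rouquier~\cite{Rouquier} and an induction theorem for wreath products. The second uses Green correspondence and derived equivalences of Marcus~\cite{Marcus}, and the last two use Clifford theory. We compare $G$ with $H$ directly. The main simplification is to prove Theorem~\ref{thm:van} inside $S_n$, where Young permutation characters give a triangular basis, and then to restrict to $N$. We do not reprove the further results on wreath products in~\cite{E2}.

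Several ideas are taken from earlier work. Evseev's first step already consists of matching values on a set of classes and then showing that whatever vanishes on that set is suitably induced; it also uses the triangularity of permutation characters. We treat the factor $S_e$ as he does, and the Mackey argument relating $S_n$ to $N$ comes from~\cite{E1}. The labelling of characters behind $f$ is that of Macdonald~\cite{Macdonald} and Olsson~\cite{Olsson}, with signs modelled on~\cite{Rouquier}.

When $e=0$, the $p$-parts of special elements are the \emph{picky} elements of $S_n$, that is, the $p$-elements lying in just one Sylow $p$-subgroup. These were classified in~\cite{MMM} and~\cite{Martinez}, where the case $p>3$ is credited to Malle. The relevance of picky elements to Evseev's property is discussed by Moret\'o~\cite[Section 5]{Moreto}. The closest result to Theorem~\ref{thm:val} is Mart\'inez Madrid's~\cite[Theorem A]{Martinez}, which matches character values at picky elements up to sign, and the orthogonality argument in Lemma~\ref{lem:base} appears there. We need more: a single sign for each character, elements that are not $p$-elements, and blocks of any defect. No result of~\cite{E1,E2,MMM,Martinez,Moreto} is assumed below.

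Section~\ref{sec:prelim} recalls the classical facts that we use and describes the special elements. Theorems~\ref{thm:val} and~\ref{thm:van} are proved, independently of each other, in Sections~\ref{sec:val} and~\ref{sec:van}. They are combined in Section~\ref{sec:proof}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Standard facts}\label{sub:21}

Unreferenced facts about symmetric groups and wreath products are in~\cite{JK}.

\npa\textbf{Brauer induction.}
For any finite group $X$ we have
\begin{equation}\label{eq:brauer}
1_X=\sum_E\Ind_E^X\alpha_E,
\end{equation}
where $E$ runs over the nilpotent subgroups of $X$ and $\alpha_E\in\cC(E)$~\cite{Brauer}. Consequently, a virtual character $\xi$ that vanishes on $p$-singular elements is a sum of virtual characters induced from $p'$-subgroups. Indeed, multiply~\eqref{eq:brauer} by $\xi$, and note that a virtual character of $E=E_p\times E_{p'}$ vanishing outside $E_{p'}$ is induced from $E_{p'}$.

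\npa\textbf{Partitions.}
A partition $\lda$ has size $|\lda|$, has $l(\lda)$ parts, and labels $\chi^\lda\in\Irr(S_{|\lda|})$. For $\alpha\in\cC(S_s)$ and $\beta\in\cC(S_t)$, put $\alpha*\beta=\Ind_{S_s\times S_t}^{S_{s+t}}(\alpha\times\beta)$.

Let $q\ge2$. Sending $\lda$ to its $q$-core $\kappa$ and its $q$-quotient $\ul=(\lda^0,\dots,\lda^{q-1})$ is a bijection from partitions to pairs consisting of a $q$-core and a $q$-tuple of partitions. Removing a rim $q$-hook from $\lda$ corresponds to removing a box from $\ul$. The $q$-weight $w_q(\lda)=\sum_i|\lda^i|$ is also the number of hook lengths of $\lda$ divisible by $q$. We order the components so that the quotient of $(q-i,1^i)$ has its only box in position $i$. Let $\eps(\lda)$ be $-1$ raised to the sum of the leg lengths of the $q$-hooks removed in passing from $\lda$ to $\kappa$; this does not depend on the choice of hooks.

We use the following classical form of the Murnaghan--Nakayama rule~\cite[\S4]{Farahat}. Put $a=w_q(\lda)$. If the cycle lengths of $g\in S_{aq}$ are $q$ times those of $\sigma\in S_a$, then
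\begin{equation}\label{eq:MN}
\chi^\lda(gh)=\eps(\lda)\,(\chi^{\lda^0}*\cdots*\chi^{\lda^{q-1}})(\sigma)\,\chi^\kappa(h)\qquad\text{for all }h\in S_{|\kappa|}.
\end{equation}

\npa\textbf{Wreath products.}
Let $L$ be a finite group. For $\phi\in\cC(L)$, let $\phi^{(t)}$ be the class function on $L\wr S_t$ whose value at $g$ is the product of the values of $\phi$ at the cycle products of $g$. Given $\phi_0,\dots,\phi_{s-1}\in\cC(L)$ and a tuple $\ul=(\lda^0,\dots,\lda^{s-1})$ of partitions of total size $a$, put
\begin{equation}\label{eq:zeta}
\zeta_\ul=\Ind_{\prod_i L\wr S_{|\lda^i|}}^{L\wr S_a}\ \prod_i\bigl(\phi_i^{(|\lda^i|)}\cdot\chi^{\lda^i}\bigr),
\end{equation}
where $\chi^{\lda^i}$ is inflated to $L\wr S_{|\lda^i|}$. If the $\phi_i$ list $\Irr(L)$, then the $\zeta_\ul$ list $\Irr(L\wr S_a)$ without repetition~\cite[4.3.34]{JK}. Since $(-\phi)^{(t)}=(-1)^t\sgn\cdot\phi^{(t)}$, changing the sign of $\phi_i$ only permutes the set $\{\pm\zeta_\ul\}$. So if $a<p$ and the $\pm\phi_i$ list $\pm\Irr_{p'}(L)$, then the $\pm\zeta_\ul$ list $\pm\Irr_{p'}(L\wr S_a)$, again without repetition.

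\npa\textbf{Sylow normalisers.}
Let $P_d$ be a Sylow $p$-subgroup of $S_d$ and $N_d$ its normaliser in $S_d$. When $n>0$, we always write
\[
n=aq+r,\qquad q=p^k,\quad 1\le a<p,\quad 0\le r<q.
\]
Then $k\ge1$ and $p\mid r$, and we have (see~\cite{Olsson})
\begin{equation}\label{eq:N}
\begin{gathered}
P=P_q^{\,a}\times P_r,\qquad N=(N_q\wr S_a)\times N_r,\\
P_q=P_{q/p}\wr C_p,\qquad N_q/[P_q,P_q]\simeq(C_p\rtimes C_{p-1})^k,
\end{gathered}
\end{equation}
where $C_p\rtimes C_{p-1}=N_p$. In particular, $N=P$ if $p=2$.

\npa\textbf{Blocks.}
The irreducible characters in $b$ are the $\chi^\lda$ such that $\lda$ has $p$-core $\rho$, and $P$ is a defect group of $b$. Those in $c$ are the $\phi\times\chi^\rho$ with $\phi\in\Irr(N)$ (see e.g.~\cite{Olsson,Wildon}). Such a character has height zero exactly when $\phi\in\Irr_{p'}(N)$.

\subsection{Special elements}

\begin{lem}\label{lem:shape}
Suppose that $n>0$ and $g\in N$ is special. Then one of the following holds:
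\begin{enumerate}[(a)]
\item $g=g_1g_2$, where $g_1\in N_q\wr S_a$, the $p$-part of $g_1$ is a product of $a$ disjoint $q$-cycles, and $g_2\in N_r$ is special in $S_r$;
\item $e=0$, $p=2$, $n=q$, and $g$ has cycle type $(q/2,q/4,\dots,2,1,1)$;
\item $e=0$, $p=q=3$, $n\in\{3,6\}$, and $g_p$ has exactly three fixed points.
\end{enumerate}
\end{lem}

\begin{proof}
If $g$ has type (A), or if $r>0$, then $g_p$ has $a$ cycles of length $q$. As $r<q$, these lie in the first factor of $N$, and (a) holds. Otherwise $g$ has type (B) and $n=aq$. If $q>p$, then the coefficient $m_1(g)$ of $p$ in the $p$-adic expansion of $aq-p$ is $p-1$, which forces $p=2$. So either $p=2$ or $p=q=3$, giving (b) or (c).
\end{proof}

\begin{lem}\label{lem:picky}
If $g\in S_n$ is special, then $g_p$ lies in only one $G$-conjugate of $P$. Hence special elements of $P$ that are conjugate in $S_n$ are conjugate in $N$.
\end{lem}

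\begin{proof}
The element $x=g_p$ is special. Each conjugate of $P$ moves exactly $n$ points, and if $e>0$ then $x$ moves all of $1,\dots,n$. So it suffices to show that a Sylow $p$-subgroup $R$ of $S_n$ containing $x$ is determined by $x$. We use induction on $n$ and apply Lemma~\ref{lem:shape} with $R$ in place of $P$. The cases $n\le p$ and (c) are clear. In case (a), the orbits of $R$ of length $q$ are the supports of the $q$-cycles of $x$, so induction applies to each direct factor in~\eqref{eq:N} unless $n=q$.

Thus we may assume that $n=q>p$. Let $B$ be the base group of $R\simeq P_{q/p}\wr C_p$. If $x$ is a $q$-cycle, then $B$ has the same orbits as $x^p$. By induction $x^p$ determines $B$, and $R=B\langle x\rangle$. In case (b), $x$ has a fixed point, so $x\in B$. It acts as a $(q/2)$-cycle on one orbit of $B$ and as an element of type (B) on the other. By induction $x$ determines $B$, and $R=N_{S_q}(B)$.

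Finally, if $x$ and $sxs^{-1}$ both lie in $P$, where $s\in S_n$, then $s^{-1}Ps=P$.
\end{proof}

\section{A signed bijection that preserves values}\label{sec:val}

In this section we prove Theorem~\ref{thm:val}. We keep $\rho$ fixed and let $n$ vary. Let $\cH_n$ be the set of partitions $\lda$ of $n+e$ with $p$-core $\rho$ such that $\chi^\lda$ has height zero. The first lemma is a form of the results of~\cite{Macdonald,Olsson}.

\begin{lem}\label{lem:height}
For $n>0$, taking the $q$-core and $q$-quotient is a bijection from $\cH_n$ to the set of pairs $(\kappa,\ul)$, where $\kappa\in\cH_r$ and $\ul$ is a $q$-tuple of partitions of total size $a$.
\end{lem}

\begin{proof}
Let $\lda$ be a partition of $n+e$ with $p$-core $\rho$. By the hook length formula, the height of $\chi^\lda$ is
\[
\sum_{j\ge1}\bigl(\lfloor n/p^j\rfloor-w_{p^j}(\lda)\bigr).
\]
Every term is non-negative, because the $p^j$-core of $\lda$ has $p$-core $\rho$ and so has size at least~$e$. Hence $\lda\in\cH_n$ implies $w_q(\lda)=a$; likewise, every member of $\cH_r$ is a $q$-core. Suppose that $w_q(\lda)=a$, and let $\kappa$ be the $q$-core of $\lda$. For $p^j\le q$ we have $w_{p^j}(\lda)=w_{p^j}(\kappa)+aq/p^j$ and $\lfloor n/p^j\rfloor=\lfloor r/p^j\rfloor+aq/p^j$. So $\chi^\lda$ and $\chi^\kappa$ have equal heights.
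\end{proof}

For $0\le i<q$, put $\theta_i=(-1)^i\chi^{(q-i,1^i)}$. Each $\theta_i$ takes the value $1$ on $q$-cycles.

\begin{lem}\label{lem:base}
The set $\pm\Irr_{p'}(N_q)$ can be listed without repetition as $\pm\phi_0,\dots,\pm\phi_{q-1}$ so that $\phi_i$ and $\theta_i$ agree on all special elements of $N_q$.
\end{lem}

\begin{proof}
A $q$-cycle generates its own centraliser in $S_q$, so the elements of type (A) in $N_q$ are the $q$-cycles in $P_q$. Let $z$ be one of them. By Lemma~\ref{lem:picky}, they are all $N_q$-conjugate to $z$. Hence for $\phi\in\Irr(N_q)$ the value $\phi(z)$ is an integer, and it is congruent to $\phi(1)$ modulo $p$. The quotient $(C_p\rtimes C_{p-1})^k$ of $N_q$ has $q$ irreducible characters, all of $p'$-degree. Since
\[
\sum_{\phi\in\Irr(N_q)}\phi(z)^2=|C_{N_q}(z)|=q,
\]
these form the whole of $\Irr_{p'}(N_q)$, and each takes the value $\pm1$ at $z$. Choose signs so that $\phi_i(z)=1$ for all $i$. If $N_q$ has no elements of type (B), any numbering will do.

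Otherwise $q=3$ or $p=2$. If $q=3$, then $N_q=S_3$ and we take $\phi_i=\theta_i$. Let $p=2$. By Lemma~\ref{lem:picky}, the elements of type (B) form a single class of $N_q=P_q$; let $y$ be one of them. The numbers $\phi_i(y)$ are the values at $zy$ of the linear characters of $P_q$. Since $y$ lies in the base group and $z$ does not, half of them are $1$ and half are $-1$. The same is true of the numbers $\theta_i(y)$. Indeed, $\chi^{(q-i,1^i)}$ is the $i$-th exterior power of $\chi^{(q-1,1)}$, so viewing $y$ as a permutation matrix we get
\[
\sum_i\theta_i(y)t^i=\frac{\det(1-ty)}{1-t}=(1-t)(1-t^2)(1-t^4)\cdots(1-t^{q/2}),
\]
and the coefficients of this polynomial are $\pm1$ with sum $0$. We can therefore number the $\phi_i$ so that $\phi_i(y)=\theta_i(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
We use induction on $n$, starting with $f(\pm\chi^\rho)=\pm1_N$ for $n=0$. Let $n>0$, and let $f_r$ be the bijection already constructed for $r$. Define $\zeta_\ul\in\cC(N_q\wr S_a)$ by~\eqref{eq:zeta}, using the $\phi_i$ of Lemma~\ref{lem:base}. For $\lda\in\cH_n$ with $q$-core $\kappa$ and $q$-quotient $\ul$, put
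\[
f(\pm\chi^\lda)=\pm\,\eps(\lda)\,\zeta_\ul\times f_r(\chi^\kappa).
\]
By Lemma~\ref{lem:height} and \S\ref{sub:21}, this is a signed bijection onto $\pm\Irr_{p'}(N)$. We check~\eqref{eq:val} in each case of Lemma~\ref{lem:shape}.

In case (a), let $\sigma$ be the image of $g_1$ in $S_a$. The element $(g_1)_p\in P_q^{\,a}$ acts as a $q$-cycle on each orbit of $P_q^{\,a}$. Consider a cycle of $\sigma$, of length $t<p$. Its cycle product is given by the action of $g_1^t$ on one of these orbits. This permutation has a $q$-cycle as its $p$-part, and so is itself a $q$-cycle. Hence the cycle lengths of $g_1$ are $q$ times those of $\sigma$. Moreover, every $\phi_i$ takes the value $1$ on every cycle product of $g_1$, so~\eqref{eq:zeta} gives $\zeta_\ul(g_1)=(\chi^{\lda^0}*\cdots*\chi^{\lda^{q-1}})(\sigma)$. By~\eqref{eq:MN} and induction,
\[
\chi^\lda(g_1g_2h)=\eps(\lda)\,\zeta_\ul(g_1)\,\chi^\kappa(g_2h)=\eps(\lda)\,\zeta_\ul(g_1)\,f_r(\chi^\kappa)(g_2)\,\chi^\rho(h),
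\]
as required.

In cases (b) and (c) we have $e=r=0$, and we must show that $\eps(\lda)\chi^\lda(g)=\zeta_\ul(g)$. If $a=1$, the two sides are $\theta_i(g)$ and $\phi_i(g)$ for some $i$, so Lemma~\ref{lem:base} applies. Otherwise $n=6$ and $g=(z,y)\in S_3\times S_3$, where we may assume that $z$ is a $3$-cycle. Let $J=\{i\mid\lda^i\ne\varnothing\}$. Removing a $3$-hook from $\lda$ produces each $(3-i,1^i)$ with $i\in J$ exactly once. So the Murnaghan--Nakayama rule and~\eqref{eq:zeta} give
\[
\eps(\lda)\chi^\lda(g)=\sum_{i\in J}\theta_i(y)=\sum_{i\in J}\phi_i(y)=\zeta_\ul(g).\qedhere
\]
\end{proof}

\section{Virtual characters vanishing on special elements}\label{sec:van}

We turn to Theorem~\ref{thm:van}. Call a $p$-subgroup of $S_n$ \emph{shared} if it lies in two distinct $G$-conjugates of $P$. This property passes to subgroups and to $S_n$-conjugates. For $X\le S_n$, let $\cI(X)$ be the span of the virtual characters induced to $X$ from subgroups whose Sylow $p$-subgroups are shared. Since $P$ is a normal Sylow subgroup of $N$, we have $\cI(N)=\cI(N,P,\cS)$. By Lemma~\ref{lem:picky},
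\begin{equation}\label{eq:easy}
\text{every element of $\cI(X)$ vanishes on the special elements of $X$.}
\end{equation}

For a partition $\lda$ of $d$, let $\pi^\lda=1_{S_{\lda_1}}*1_{S_{\lda_2}}*\cdots$ be the Young permutation character. These characters form a $\mathbb Z$-basis of $\cC(S_d)$~\cite[2.2.10]{JK}. Among permutations with at most $l(\lda)$ cycles (counting fixed points), $\pi^\lda$ is non-zero exactly on those of cycle type $\lda$. It follows that the span $\cC_j$ of the $\pi^\lda$ with $l(\lda)\ge j$ consists of all virtual characters that vanish on permutations with fewer than $j$ cycles. To see this, evaluate at a shortest $\lda$ occurring with non-zero coefficient.

We say that $v\in\cC(S_d)$ \emph{approximates} $\pi^\lda$ if $v-\pi^\lda\in\cC_{l(\lda)+1}$. Equivalently, $v$ and $\pi^\lda$ agree on all permutations with at most $l(\lda)$ cycles. By the first description, if $v$ and $v'$ approximate $\pi^\lda$ and $\pi^\mu$, then $v*v'$ approximates $\pi^\lda*\pi^\mu$.

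\begin{lem}\label{lem:blocks}
\begin{enumerate}[(i)]
\item For each $d\ge1$, the character $\pi^{(d)}$ is approximated by a sum $u_d$ of virtual characters induced from subgroups whose Sylow $p$-subgroups have all orbits of length $d_p$, the $p$-part of $d$.
\item For even $d\ge2$, the character $\pi^{(d,d)}$ is approximated by a virtual character $v_d$ induced from $S_{d/2}\wr V$, where $V$ is the normal four-subgroup of $S_4$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply~\eqref{eq:brauer} to $S_d$, and let $u_d$ be the sum of the terms for which $E$ is transitive. The omitted terms vanish on $d$-cycles, so $u_d$ takes the value $1$ there. If $E$ is nilpotent and transitive, then the $p'$-group $E/E_p$ permutes the orbits of $E_p$ transitively. Hence these orbits all have length $d_p$.

(ii) Let $\eta=-\Ind_V^{S_4}\beta$, where $\beta$ is a non-trivial linear character of $V$. Then $\eta$ is $2$ on double transpositions and $0$ outside $V$. Inflate $\eta$ to $S_{d/2}\wr S_4$ and induce to $S_{2d}$ to obtain $v_d$. Thus $v_d(g)$ is a sum over the $g$-invariant decompositions of $\{1,\dots,2d\}$ into four sets of equal size, each term being the value of $\eta$ at the induced permutation of the four sets. Suppose that $g$ has at most two cycles. Then a term is non-zero only if the induced permutation is a double transposition. This happens exactly when $g$ has type $(d,d)$ and the four sets are the orbits of $g^2$. So $v_d(g)$ is $2$ for type $(d,d)$ and $0$ otherwise, as is $\pi^{(d,d)}(g)$.
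\end{proof}

\begin{lem}\label{lem:approx}
If $g\in S_n$ is not special and has cycle type $\lda$, then $\pi^\lda$ is approximated by an element of $\cI(S_n)$.
\end{lem}

\begin{proof}
Put $m_j=m_j(g)$ and $u=u_{\lda_1}*u_{\lda_2}*\cdots$, so that $u$ approximates $\pi^\lda$. A $d$-cycle of $g$ contributes $d/d_p$ cycles of length $d_p$ to $g_p$. Hence $u$ is a sum of virtual characters induced from subgroups whose Sylow $p$-subgroups have $m_j$ orbits of length $p^j$ for each $j$. These Sylow subgroups are conjugate to subgroups of
\[
Q=\prod_{j\ge0}(P_{p^j})^{m_j},
\]
so $u\in\cI(S_n)$ whenever $Q$ is shared. Note that $Q$ is normalised by each $N_{p^j}\wr S_{m_j}$.

A $p$-subgroup $R\le S_n$ is shared if it is normalised by some $X\le S_n$ with distinct Sylow $p$-subgroups $T_1$ and $T_2$. Indeed, $RT_1$ and $RT_2$ are then $p$-groups that lie in no common $p$-subgroup. Since $p\mid m_0$ and $g$ is not special, one of the following cases occurs.
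\begin{enumerate}[(1)]
\item \emph{For some $j\ge0$, either $m_j>p$ or $m_j=p\ge5$.} Taking $X=S_{m_j}$ shows that $Q$ is shared.
\item \emph{$p=3$ and $m_j=3$ for some $j\ge1$.} Take $X=C_2\wr S_3\le N_{3^j}\wr S_3$.
\item \emph{$p=3$, $m_0=3$ and $m_1=2$.} Adjoining a $3$-cycle on the fixed points of $Q$ gives a group as in~(2), so $Q$ is shared.
\item \emph{$e>0$ and $m_0>0$.} Then $Q$ fixes some $i\le n$. The transposition $(i,n+1)$ centralises $Q$ but normalises no Sylow $p$-subgroup of $S_n$, so $Q$ is shared.
\item \emph{$p=2$ and $m_j=2$ for some $j\ge1$.} Put $d=2^j$. As $m_j$ is the sum of the odd numbers $\lda_i/d$ over the parts $\lda_i$ with $2$-part $d$, two parts of $\lda$ equal $d$. Replace the factor $u_d*u_d$ of $u$ by $v_d$. The result still approximates $\pi^\lda$, and it is a sum of virtual characters induced from subgroups $(S_{d/2}\wr V)\times L$ with $L\le S_{n-2d}$. Such a subgroup has a Sylow $2$-subgroup $(P_{d/2}\wr V)\times T$, which is normalised by $X=S_4$ and is therefore shared.\qedhere
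\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:van}]
One implication is~\eqref{eq:easy}. For the other, we first show that if $\xi\in\cC(S_n)$ vanishes on special elements, then $\xi\in\cI(S_n)$. We assume that $\xi\in\cC_j$ and use downward induction on $j$, noting that $\cC_{n+1}=0$ and $\cC_0=\cC(S_n)$. Write $\xi=\sum_{l(\lda)\ge j}a_\lda\pi^\lda$. If $l(\lda)=j$ and $g$ has cycle type $\lda$, then $\xi(g)=a_\lda\pi^\lda(g)$, so $a_\lda=0$ whenever $g$ is special. By Lemma~\ref{lem:approx}, there is therefore $v\in\cI(S_n)$ with $\xi-v\in\cC_{j+1}$. By~\eqref{eq:easy}, $\xi-v$ also vanishes on special elements, so it lies in $\cI(S_n)$ by induction.

Now let $\xi\in\cC(N)$ vanish on special elements. Then so does $\Ind_N^{S_n}\xi$, which thus lies in $\cI(S_n)$. By the Mackey formula, $\Res^{S_n}_N\Ind_N^{S_n}\xi\in\cI(N)$. The same formula expresses $\Res^{S_n}_N\Ind_N^{S_n}\xi-\xi$ as a sum of virtual characters induced from subgroups $N\cap sNs^{-1}$ with $s\in S_n-N$. The Sylow $p$-subgroup of such a subgroup is $P\cap sPs^{-1}$, which is shared. Hence $\xi\in\cI(N)$.
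\end{proof}

\section{Proof of Theorem~\ref{thm:irc}}\label{sec:proof}

Let $f$ be as in Theorem~\ref{thm:val}, and put $F(\chi)=f(\chi)\times\chi^\rho$. By the description of $c$ in \S\ref{sub:21}, this is a signed bijection from $\pm\Irr_0(G,b)$ to $\pm\Irr_0(H,c)$. Fix $\chi$ and write
\[
\Res^G_H\chi-F(\chi)=\sum_{|\tau|=e}\xi_\tau\times\chi^\tau,\qquad \xi_\tau\in\cC(N).
\]
By~\eqref{eq:val} and the linear independence of the $\chi^\tau$, each $\xi_\tau$ vanishes on the special elements of $N$. So $\xi_\tau\in\cI(N,P,\cS)$ by Theorem~\ref{thm:van}.

Every block of $N$ has defect group $P$. Hence $\Proj_P$ fixes $F(\chi)$, keeps the terms above for which $\chi^\tau$ has defect zero, and kills the others. A character of defect zero vanishes on $p$-singular elements, so it is a sum of virtual characters induced from $p'$-subgroups (\S\ref{sub:21}). Therefore $\Proj_P\Res^G_H\chi-F(\chi)$ is a sum of virtual characters induced from subgroups $L\times M$, where $L\le N$ satisfies $L\cap P\in\cS$ and $M$ is a $p'$-subgroup of $S_e$. The intersection $(L\times M)\cap P=L\cap P$ is a Sylow $p$-subgroup of $L\times M$, so this sum lies in $\cI(H,P,\cS)$. \qed

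\begin{thebibliography}{99}

\bibitem{Brauer} R.~Brauer, On Artin's $L$-series with general group characters, \emph{Ann. of Math.} \textbf{48} (1947), 502--514.

\bibitem{E1} A.~Evseev, The McKay conjecture and Brauer's induction theorem, \emph{Proc. London Math. Soc.} \textbf{106} (2013), 1248--1290.

\bibitem{E2} A.~Evseev, Character correspondences for symmetric groups and wreath products, arXiv:1208.2380.

\bibitem{Farahat} H.~Farahat, On the representations of the symmetric group, \emph{Proc. London Math. Soc.} \textbf{4} (1954), 303--316.

\bibitem{Fong} P.~Fong, The Isaacs--Navarro conjecture for symmetric groups, \emph{J. Algebra} \textbf{260} (2003), 154--161.

\bibitem{IN} I.~M.~Isaacs and G.~Navarro, New refinements of the McKay conjecture for arbitrary finite groups, \emph{Ann. of Math.} \textbf{156} (2002), 333--344.

\bibitem{JK} G.~James and A.~Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

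\bibitem{Macdonald} I.~G.~Macdonald, On the degrees of the irreducible representations of symmetric groups, \emph{Bull. London Math. Soc.} \textbf{3} (1971), 189--192.

\bibitem{Marcus} A.~Marcus, On equivalences between blocks of group algebras: reduction to the simple components, \emph{J. Algebra} \textbf{184} (1996), 372--396.

\bibitem{MMM} A.~Mar\'oti, J.~Mart\'inez and A.~Moret\'o, Covering the set of $p$-elements in finite groups by Sylow $p$-subgroups, \emph{J. Algebra} \textbf{638} (2024), 840--861.

\bibitem{Martinez} J.~Mart\'inez Madrid, The Picky and Subnormalizer Conjectures for symmetric groups, arXiv:2508.05180.

\bibitem{Moreto} A.~Moret\'o, Alperin's Main Problem of Block Theory, arXiv:2605.11988.

\bibitem{Olsson} J.~B.~Olsson, McKay numbers and heights of characters, \emph{Math. Scand.} \textbf{38} (1976), 25--42.

\bibitem{Rouquier} R.~Rouquier, Isom\'etries parfaites dans les blocs \`a d\'efaut ab\'elien des groupes sym\'etriques et sporadiques, \emph{J. Algebra} \textbf{168} (1994), 648--694.

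\bibitem{Wildon} M.~Wildon, Vertices of Specht modules and blocks of the symmetric group, \emph{J. Algebra} \textbf{323} (2010), 2243--2256.

\end{thebibliography}

\end{document}
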